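\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Emb}{\mathscr{S}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A vortex filament without a core]{The evolution of a vortex filament without a core}
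\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed curve in $\R^3$ transported by the velocity it induces through the singular Biot--Savart law, with no core and no rescaling of time. Gallavotti suggested that oscillations of the curve might remove the divergence of this velocity. We show that they can. Taking the principal value after integration in time, we construct global solutions from every continuous loop. Embedded solutions exist in the H\"older classes of index smaller than $3/2$ and in no class of larger index. For indices smaller than $1$ the line vorticity can be made to solve the Euler equations as well, which is impossible for bi-Lipschitz curves. Such solutions start from almost every Brownian loop, and from almost every fractional Brownian loop with $H>1/3$. Uniqueness fails: solutions approximate every motion allowed by the conservation laws. Finally, every loop can be approximated by a simple loop whose line vorticity is a steady solution of the Euler equations. No time averaging is involved in this last result.
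\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the motion of an infinitely thin vortex filament in an ideal fluid, when the Biot--Savart kernel is not modified. A filament is a loop $Y$ in $\R^3$ carrying the vorticity $\omega=\Gamma\oint\delta(x-Y_\xi)\,dY_\xi$. Vortex lines move with the fluid. In units where $\Gamma=4\pi$ this gives
\begin{equation}\label{eq:BS}
\partial_tY(t)_\xi=-\oint\frac{Y(t)_\xi-Y(t)_\eta}{|Y(t)_\xi-Y(t)_\eta|^3}\wedge d_\eta Y(t)_\eta ,
\end{equation}
the three-dimensional counterpart of the point vortex system. The integral diverges logarithmically wherever a smooth loop is curved.

The usual remedy, due to Rosenhead~\cite{Ros}, is to introduce a core size $\mu>0$ and to replace the denominator by $(|Y_\xi-Y_\eta|^2+\mu^2)^{3/2}$. The resulting equation is well understood. Local and global solutions of finite length were obtained in~\cite{BB,BG}. Bessaih, Gubinelli and Russo~\cite{BGR} solved it locally for rough loops, including Brownian ones, and Brze\'zniak, Gubinelli and Neklyudov~\cite{BGN} proved that the solutions are global for geometric rough loops. All these results are for fixed $\mu$. One of their motivations, next to Chorin's statistical theory~\cite{Chorin}, was a proposal of Gallavotti~\cite{Gal}: a sufficiently irregular curve might need no core at all. In~\cite{BGN} the rigorous study of~\eqref{eq:BS} itself, in the light of this proposal, is singled out as a major open problem.

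Other approaches give up the zero thickness. One can rescale time by $\log(1/\mu)$ and compare thin tubes with the binormal flow~\cite{JSe}, or let viscosity spread the vorticity~\cite{BGH}. Gancedo, Hidalgo-Torn\'e and Mengual~\cite{GHM} start the Euler equations from a circular filament with no rescaling of time, and their vorticity immediately spreads into a solid ring. We know of no earlier solution of~\eqref{eq:BS} by a closed curve with non-zero vorticity.

We say that $Y$ solves~\eqref{eq:BS} if the time integral of Rosenhead's velocity along $Y$ converges to $Y(t)_\xi-Y(0)_\xi$ as $\mu\to0$, uniformly in $t$ and $\xi$. This is the customary way to treat a singular drift~\cite{BC,CG}, and nothing is subtracted. We call a solution an \emph{Euler filament} if in addition its vorticity satisfies $\partial_t\omega=\curl(u\wedge\omega)$, the product being defined by the same limit. We prove the following.
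\begin{itemize}
\item Every continuous loop is the initial condition of global solutions. Almost every Brownian loop, or fractional Brownian loop with $H>1/3$, is the initial condition of global Euler filaments (Theorem~\ref{th:cauchy} and Corollary~\ref{cor:fbm}).
\item The critical H\"older index for embedded solutions is $3/2$. Below it they approximate every motion, and above it there are none. For Euler filaments the critical index is $1$. Below it the only constraint on the motion, near non-degenerate loops, is the conservation of linear and angular impulse (Theorems~\ref{th:rigid} and~\ref{th:main}).
\item Simple loops whose vorticity is a \emph{steady} solution of the Euler equations are dense in every H\"older class of index between $1/2$ and $1$ (Theorem~\ref{th:steady}). Here the divergence is removed by the shape of a single curve.
\end{itemize}
Thus Gallavotti's mechanism gives existence but not uniqueness. Our solutions solve Rosenhead's equation up to an additive perturbation which vanishes uniformly with $\mu$. We do not claim that the unperturbed Rosenhead flows converge.

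The starting point is the known fact that short waves slow down a filament; see~\cite{BHT} for numerical evidence and~\cite{JSm} for the binormal flow. We tune a random wave of length $r$ so that, on average, it cancels the self-induction of a given loop coming from all scales below $r$. The wave has a divergence of its own, which is cancelled by a shorter wave, and so on. The iteration is in the spirit of Nash~\cite{Nash} and of convex integration~\cite{DS}. Averages are realized by fast switching in time, as for L.~C.~Young's relaxed controls~\cite{Young}. We then steer the filament with the divergence itself: a loop which is screened only below the scale $r$ has an effect of order one in a time $1/\log(1/r)$. Fluid flows of infinite energy, with the nonlinearity defined by a limit, were built by convex integration in~\cite{LR,ABGN,CH}. Those constructions add waves to the velocity field, whereas here we may only deform one curve of fixed circulation.

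Sec.~\ref{sec:model} contains the definitions and the non-existence results. Sec.~\ref{sec:screen} describes the screening of the divergence. Moving filaments are constructed in Sec.~\ref{sec:evol} and steady ones in Sec.~\ref{sec:steady}. Rough and random initial conditions are treated in Sec.~\ref{sec:random}. The expansions of the Biot--Savart integral are deferred to Appendix~\ref{sec:app}.

\section{The model}\label{sec:model}

\subsection{The evolution equation}
Loops are parametrized by $\T=\R/\mathbb Z$, and $\CC$ is the space of continuous loops. For non-integer $\gamma>0$ let $\CC^\gamma$ be the closure of the smooth loops in the H\"older norm $\|\cdot\|_\gamma$, which is the $C^{1,\gamma-1}$ norm if $1<\gamma<2$. A loop is \emph{simple} if it is injective, and \emph{embedded} if it is also a $C^1$ immersion. For $\gamma>1/2$ line integrals are Young integrals.

Let $G_\mu(x)=(|x|^2+\mu^2)^{-1/2}$ with $\mu\in(0,1]$. Throughout, $\psi\in H^6(\R^3;\R^3)\subset C^4_b$ is a test field and $\varphi=\curl\psi$. For $Z\in\CC^\gamma$, $\gamma>1/2$, set
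\begin{gather*}
\omega^Z(\psi)=\oint\psi(Z)\cdot dZ,\qquad V^Z_\mu(x)=\oint\nabla G_\mu(x-Z)\wedge dZ,\\
L_\mu(Z)=V^Z_\mu\circ Z,\qquad E_\mu(Z)(\psi)=\oint\varphi(Z)\cdot(L_\mu(Z)\wedge dZ).
\end{gather*}
Then $V_\mu^Z$ is the Biot--Savart field of $Z$ mollified by the probability density $-\Delta G_\mu/4\pi$, and $E_\mu(Z)=\curl(V^Z_\mu\wedge\omega^Z)$. By Young's estimate, $Z\mapsto\omega^Z\in H^{-6}$ is Lipschitz on bounded sets. Likewise $L_\mu(Z)\in\CC$ and $E_\mu(Z)\in H^{-6}$ are continuous in $(\mu,Z)$, with norms at most $C_\mu(1+\|Z\|_\gamma)^4$.

\begin{definition}\label{def:sol}
A path $Y\in C([0,T];\CC^\gamma)$, $\gamma>1/2$, is a \emph{solution} of~\eqref{eq:BS} if
\begin{equation}\label{eq:lag}
Y(t)=Y(0)+\lim_{\mu\to0}\int_0^tL_\mu(Y(s))\,ds\quad\text{in }C([0,T];\CC).
\end{equation}
It is an \emph{Euler filament} if moreover
\begin{equation}\label{eq:eul}
\omega^{Y(t)}=\omega^{Y(0)}+\lim_{\mu\to0}\int_0^tE_\mu(Y(s))\,ds\quad\text{in }C([0,T];H^{-6}).
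\end{equation}
A loop $Z$ is \emph{steady} if the constant path $Z$ satisfies~\eqref{eq:eul}, that is if $E_\mu(Z)\to0$ in $H^{-6}$.
\end{definition}

\begin{remark}
The limits are taken along all $\mu\to0$. By dominated convergence they do not change if $G_\mu$ is replaced by another core of the form $\int G_{\lambda\mu}\,\pi(d\lambda)$, where $\pi$ is a probability on $(0,\infty)$.
\end{remark}

We record two identities. If $Z$ is rectifiable and $\varphi$ is any smooth field, integration by parts and symmetrization give
\begin{equation}\label{eq:sym}
\begin{gathered}
\oint\varphi(Z)\cdot(L_\mu(Z)\wedge dZ)=-\oint\!\!\oint dZ_\eta\cdot\Theta_\mu(Z_\xi,Z_\eta)\,dZ_\xi,\\
\Theta_\mu(x,y)=G_\mu(x-y)\nabla\varphi(x)-\tfrac12G_\mu(x-y)^3\,(x-y)\cdot(\varphi(x)-\varphi(y))\id .
\end{gathered}
\end{equation}
By Stokes' theorem,
\begin{equation}\label{eq:var}
\omega^{Z+w}(\psi)-\omega^Z(\psi)=\int_0^1du\oint\varphi(Z+uw)\cdot\bigl(w\wedge d(Z+uw)\bigr).
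\end{equation}
The linear and angular impulse of $Z$ form the vector
\[
J(Z)=\Bigl(\tfrac12\oint Z\wedge dZ,\ -\tfrac12\oint|Z|^2dZ\Bigr)\in\R^6 .
\]
Its components are $\omega^Z(\psi_i)$, where the fields $\rho_i=\curl\psi_i$ are the basis $e_j$, $e_j\wedge x$ of the infinitesimal rigid motions. Expression~\eqref{eq:sym} vanishes if $\varphi$ is rigid near $Z$, and by approximation the same is true of $E_\mu(Z)(\psi)$ for $Z\in\CC^\gamma$. Hence~\eqref{eq:eul} implies that $J(Y(t))$ is constant.

\subsection{Obstructions for regular curves}
Write $z(s)$ for the arclength parametrization of $Z$, $\tg=z'$ for the tangent and $\kappa=z''$ for the curvature vector. The coefficients of $\log(1/\mu)$ in $L_\mu$ and $E_\mu$ will turn out to be
\[
K^L(Z)=\tg\wedge\kappa=\frac{Z'\wedge Z''}{|Z'|^3},\qquad K^E(Z)(\psi)=-\oint\tg\cdot\nabla\varphi(z)\,\tg\,ds .
\]
Part (a) below shows that, for curves of finite length, the limit in~\eqref{eq:lag} cannot be taken before the time integral.

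\begin{theorem}\label{th:rigid}
\begin{enumerate}
\item[(a)] If $Z$ is simple and rectifiable, then $\|L_\mu(Z)\|_\infty\to\infty$ as $\mu\to0$.
\item[(b)] If $\gamma>3/2$, no solution in $C([0,T];\CC^\gamma)$ passes through an embedded loop.
\item[(c)] If $Y$ satisfies~\eqref{eq:eul}, there is no time interval on which the loops $Y(t)$ are uniformly bi-Lipschitz. In particular no bi-Lipschitz loop is steady.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\varphi(x)=x$ we have $\Theta_\mu=\frac12(G_\mu+\mu^2G_\mu^3)\id$, and both kernels are positive definite. If $L_\mu(Z)$ were bounded along a sequence $\mu\to0$, then~\eqref{eq:sym} and Fatou's lemma in Fourier variables would give $\omega^Z\in\dot H^{-1}$. This is impossible, since $\omega^Z\ne0$ and a compact set of finite length has zero capacity.

(b) We may assume $\gamma<2$. Let $Z\in\CC^\gamma$ be embedded and $q_h(\xi)=(Z_{\xi+h}-Z_\xi)/h$. As distributions, $Z'_{\xi+h}-q_h=h\int_0^1uZ''_{\xi+uh}\,du$. So for smooth $\chi$
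\[
\oint\chi L_\mu(Z)\,d\xi=\int_{-1/2}^{1/2}dh\int_0^1u\,du\oint\frac{\chi\,h^2\,q_h}{(h^2|q_h|^2+\mu^2)^{3/2}}\wedge d_\xi Z'_{\xi+uh}.
\]
Since $\gamma-1>1/2$, the inner integral is a Young integral. It is bounded by $C/(|h|+\mu)$, and its product with $|h|$ tends to $I(Z)=\oint\chi|Z'|^{-3}Z'\wedge dZ'$ when $h\to0$ and $\mu/h\to0$. Thus the left-hand side divided by $\log(2/\mu)$ tends to $I(Z)$, and it is bounded locally uniformly in $Z$.

If $Y(t_0)$ is embedded, it follows from~\eqref{eq:lag} that $\int_t^{t'}I(Y(s))\,ds=0$ for $t,t'$ near $t_0$. By continuity $I(Y(t_0))=0$ for all $\chi$, which means $\tg\wedge d\tg=0$. As also $\tg\cdot d\tg=0$, the tangent of $Y(t_0)$ is constant. This is absurd for a loop.

(c) Let $Z$ be bi-Lipschitz. In~\eqref{eq:sym} the kernel is $O(1/(|\xi-\eta|+\mu))$. At every Lebesgue point of $\tg$, the inner integral divided by $\log(2/\mu)$ tends to $\tg\cdot\nabla\varphi\,\tg$. Arguing as in (b), we get $K^E(Y(t))=0$ for almost every $t$ in the interval. Fix such a loop $Z$.

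Then $\oint\tg\cdot\nabla\varphi\,\tg\,ds=0$ for every smooth $\varphi$ which is defined and divergence-free just near $Z(\T)$. Indeed, after a cut-off, the divergence of $\varphi$ has zero mean and compact support in the connected open set $\R^3\setminus Z(\T)$. It can therefore be removed by a correction supported in that set.

Let $s_1<s_2$ be Lebesgue points of $\tg$, and let $e$ be parallel to neither $\tg(s_i)$. Choose $\nu_i\perp e$ with $\nu_i\cdot\tg(s_i)=1$, so that $(z(s)-z(s_i))\cdot\nu_i\sim s-s_i$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define $g$ as $\chi((x-z(s_1))\cdot\nu_1/\eps)$ near $z(s_1)$ and as $1-\chi((x-z(s_2))\cdot\nu_2/\eps)$ near $z(s_2)$. For small $\eps$ we can extend $g$ by $1$ near the rest of the arc $(s_1,s_2)$ and by $0$ near the rest of the loop. The field $\varphi=ge$ is divergence-free, so
\[
0=\oint(e\cdot\tg)\,d(g\circ z)\longrightarrow e\cdot(\tg(s_1)-\tg(s_2))\qquad(\eps\to0).
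\]
Again $\tg$ is constant, a contradiction.
\end{proof}

\subsection{The functional space framework}
Call $Z$ \emph{non-degenerate} if $\rho\wedge\omega^Z\neq0$ for every rigid field $\rho\ne0$. Equivalently, there are fields $\zeta_1,\dots,\zeta_6\in C_c^\infty$ with
\begin{equation}\label{eq:nondeg}
\det\bigl(\omega^Z(\rho_i\wedge\zeta_j)\bigr)_{i,j}\neq0 .
\end{equation}
This is an open condition. A smooth embedded loop is degenerate only if it is an orbit of a rigid field, hence a circle.

We treat two cases at once.
\begin{itemize}
\item[(L)] Here $1/2<\gamma<3/2$ and $\MM=\CC^\gamma$. We put $\BB=\CC$, $\Phi(Z)=Z$, $F_\mu=L_\mu$ and $K=K^L$.
\item[(E)] Here $1/2<\gamma<1$, a vector $J_0$ is fixed, and $\MM$ is the set of non-degenerate $Z\in\CC^\gamma$ with $J(Z)=J_0$. We put $\BB=\CC\times H^{-6}$, $\Phi(Z)=(Z,\omega^Z)$, $F_\mu=(L_\mu,E_\mu)$ and $K=(K^L,K^E)$.
\end{itemize}
To a path $Y$ in $\MM$ we attach
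\[
A_\mu(t)=\int_0^tF_\mu(Y(s))\,ds,\qquad R_\mu(t)=\Phi(Y(t))-\Phi(Y(0))-A_\mu(t).
\]
Norms of $\BB$-valued functions are suprema in $t$. A continuous path is a solution in case (L), or an Euler filament in case (E), exactly when $\|R_\mu\|\to0$.

Let $\Emb$ be the set of smooth embedded loops. For $Z\in\Emb$ let $M(Z)$ be the least $M\ge2$ such that $\|Z\|_{C^5}\le M$ and $|Z_\xi-Z_\eta|\ge|\xi-\eta|/M$. We write $O_*(x)$ for a quantity bounded by $M(Z)^Cx$, where $C$ depends only on parameters that have been fixed.

\begin{lemma}\label{lem:lia}
If $Z\in\Emb$ and $0<\mu\le\nu\le1$, then $F_\mu(Z)=O_*(\log(2/\mu))$ and
\begin{equation}\label{eq:lia}
F_\mu(Z)=F_\nu(Z)+\log(\nu/\mu)K(Z)+O_*(\nu).
\end{equation}
If two $C^2$ loops $Z,\wt Z$ have $C^1$ norms and inverse Lipschitz constants at most $M\ge2$, then
\begin{equation}\label{eq:stab}
\|F_\mu(Z)-F_\mu(\wt Z)\|\le M^C\log(2/\mu)\bigl(\|Z-\wt Z\|_{C^2}+\|Z\|_{C^2}\|Z-\wt Z\|_{C^1}\bigr).
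\end{equation}
\end{lemma}
\begin{proof}
This is done in Appendix~\ref{app:lia}.
\end{proof}

\begin{lemma}\label{lem:chart}
In case \textup{(E)} every $Z_*\in\MM$ is the centre of a ball of $\CC^\gamma$ on which there is a Lipschitz $C^1$ map $\Pi$, with values in $\MM$, of the form
\[
\Pi(Z)=\Psi_{q(Z)}\circ Z,\qquad\Psi_q(x)=x+\sum_{j=1}^6q_j\zeta_j(x),\qquad|q(Z)|\le C|J(Z)-J_0|,
\]
where the $\Psi_{q(Z)}$ are diffeomorphisms. In case \textup{(L)} let $\Pi$ be the identity.

In both cases $\Emb\cap\MM$ is dense in $\MM$. Given a compact $\KK\subset\MM$, there is $C_0$ such that, for all $Z\in\MM$ close to $\KK$ and all small $\eps$, some relatively open, path connected set $\OO(Z,\eps)\subset\MM$ satisfies
\[
\MM\cap B(Z,\eps)\subset\OO(Z,\eps)\subset B(Z,C_0\eps).
\]
\end{lemma}
\begin{proof}
Take the $\zeta_j$ from~\eqref{eq:nondeg}. By~\eqref{eq:var} the matrix appearing there is the derivative of $q\mapsto J(\Psi_q\circ Z_*)$ at $0$, so the implicit function theorem gives $q(Z)$. The set $\Emb$ is dense in $\CC^\gamma$ and is preserved by $\Pi$. Two nearby points of $\MM$ are joined in $\MM$ by the image under $\Pi$ of a segment. Covering $\KK$ by finitely many balls, we can take for $\OO(Z,\eps)$ the component of $Z$ in $\MM\cap B(Z,C_0\eps)$.
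\end{proof}

\section{Screening by oscillations}\label{sec:screen}

\subsection{One random wave}
The next proposition says that a suitable random wave of length $r$ acts, on average, like a core of size $r$. It is essential that the bounded term $\Lambda$ does not depend on $Z$.

\begin{proposition}\label{prop:wave}
In either case, every $Z_*\in\MM$ has a neighbourhood $\mathscr U$ for which there is an integer $N\ge2$ with the following property. If $Z\in\Emb\cap\MM\cap\mathscr U$ and $0<r\le M(Z)^{-N}$, there is a random loop $W$, taking finitely many values in $\Emb\cap\MM$, such that
\begin{equation}\label{eq:size}
M(W)\le r^{-N},\qquad\|W-Z\|_\gamma\le r^{1/N},
\end{equation}
and for all $\mu\in(0,1]$
\begin{equation}\label{eq:screen}
\|\E F_\mu(W)-F_{\mu\vee r}(Z)-\Lambda(\mu,r)K(Z)\|\le r^{1/N}\log(2/\mu).
\end{equation}
Here $\Lambda(\mu,r)$ acts on each factor of $\BB$ as a scalar of modulus at most $N$, which is independent of $Z$.
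\end{proposition}

We first describe the wave. Let $\ell$ be the length of $Z$. A unit normal field $\nn$ solving
\begin{equation}\label{eq:frame}
\nn'=-(\kappa\cdot\nn)\tg+\tau\,\tg\wedge\nn
\end{equation}
is $\ell$-periodic exactly when the constant $\tau$ lies in a certain arithmetic progression of step $2\pi/\ell$. Let $\tau$ be a random element of this progression with $|\tau|\le2\pi/\ell$ and $\E\tau=0$. In the same way let $\lambda$ be random, with $(1/r+\lambda)\ell\in2\pi\mathbb Z$, $|\lambda|\le2\pi/\ell$ and $\E\lambda=0$. Take $\nn(0)$ and $\theta_0\in[0,2\pi)$ uniformly distributed, all four variables being independent. With $\theta(s)=\theta_0+(1/r+\lambda)s$ define
\[
c=z+w,\qquad w=a\,r\sin\theta\;\nn+b\,r^2(\kappa\cdot\nn)\cos\theta\;\tg .
\]
We view $c$ as a loop through the same change of variable $\xi\mapsto s$ that relates $Z$ to $z$. For $\theta$ uniform and $g=1+a^2\cos^2\theta$ put
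\begin{align*}
\alpha_L(a,b)&=\tfrac12\E\bigl[(2+a^2\cos^2\theta-a(a+b)\sin^2\theta)\,g^{-3/2}\bigr],\\
\alpha_E(a)&=\E\bigl[(1-\tfrac12a^2\cos^2\theta)\,g^{-1/2}\bigr].
\end{align*}

\begin{lemma}\label{lem:two}
Fix $\sigma\in[0,1/2)$. Let $a\ge0$ and $b$ depend only on $r$, with $a$, $a|b|$ and $r^\sigma|b|$ bounded. If $r\le M(Z)^{-N}$ with $N$ large enough, then the $C^1$ norm and the inverse Lipschitz constant of $c$ are $O_*(1)$, and
\begin{multline*}
\E L_\mu(c)=L_{\mu\vee r}(Z)+\bigl(\alpha_L(a,b)\log^+(r/\mu)+\Lambda_L\bigr)K^L(Z)\\
+O_*\bigl((r^{1/3}+r^{1-2\sigma})\log(2/\mu)\bigr).
\end{multline*}
If $\sigma=0$, the same formula holds for $E_\mu$, with $\alpha_E(a)$, $\Lambda_E$ and $K^E$. The numbers $\Lambda_L,\Lambda_E$ are bounded functions of $(\mu,r)$ alone.
\end{lemma}
\begin{proof}
This is done in Appendix~\ref{app:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
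Since $\alpha_E(0)=1$ and $\alpha_E(a)\to-\infty$ as $a\to\infty$, there is $a_0>0$ with $\alpha_E(a_0)=0$. Take $\sigma=0$ in case (E), and $\sigma\in[0,1/2)$ with $1+\sigma>\gamma$ in case (L). Let $a=a_0r^\sigma$ and define $b$ by $\alpha_L(a,b)=0$. Then $a(a+b)$ is bounded, so Lemma~\ref{lem:two} applies and the terms $\log^+(r/\mu)$ disappear. Also $\|w\|_{C^j}=O_*(r^{1+\sigma-j})$ for $j\le3$, whence $\|w\|_\gamma=O_*(r^{1+\sigma-\gamma})$.

In case (E) we have $w\wedge w'=O_*(r^2)$, because the leading parts of $w$ and $w'$ are both parallel to $\nn$. By~\eqref{eq:var} and an integration by parts in the phase,
\[
J_i(c)-J_i(Z)=\oint\rho_i(z)\cdot(w\wedge\tg)\,ds+O_*(r^2)=O_*(r^2).
\]

Now round $(\theta_0,\nn(0))$ to a fine finite grid and mollify in $\xi$ at scale $r^4$. We get a loop $\wt c$ with $\|\wt c-c\|_{C^2}=O_*(r^2)$ and $\|\wt c\|_{C^5}=O_*(r^{-10})$. Let $W=\Pi(\wt c)$. In case (E) we have $q(\wt c)=O_*(r^2)$, so in both cases $\|W-c\|_{C^1}=O_*(r^2)$ and $\|W-c\|_{C^2}=O_*(r)$. By~\eqref{eq:stab}, $F_\mu(W)-F_\mu(c)=O_*(r\log(2/\mu))$. Every error is now a fixed positive power of $r$ times $M(Z)^C\le r^{-C/N}$. Hence~\eqref{eq:size} and~\eqref{eq:screen} hold for large $N$.
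\end{proof}

\subsection{Infinitely many waves}
Call a path $Y:[0,T]\to\MM$ \emph{balanced} if it has one-sided limits in $\MM$ everywhere and $A_\mu$ converges uniformly as $\mu\to0$. We denote the limits of $A_\mu,R_\mu$ by $A_0,R_0$. Balanced paths can be restricted, concatenated, linearly rescaled in time, and modified at finitely many times. The function $(\mu,t)\mapsto A_\mu(t)$ is continuous on $[0,1]\times[0,T]$, so the $A_\mu$ are equicontinuous.

\begin{proposition}\label{prop:cascade}
Let $Z\in\Emb\cap\MM$. For every small $r$ there is a balanced path $Y$ on $[0,1]$, consisting of simple loops, such that $\|Y(t)-Z\|_\gamma\le2r^{1/N}$ and
\begin{equation}\label{eq:cascade}
\Bigl\|A_\mu(t)-t\log\frac1{\mu\vee r}\,K(Z)\Bigr\|\le C_Z,\qquad\mu,t\in[0,1],
\end{equation}
where $N$ and $C_Z$ do not depend on $r$.
\end{proposition}

We call such a path a \emph{cascade} about $Z$ at scale $r$.

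\begin{proof}
Take $N$ from Proposition~\ref{prop:wave} with $Z_*=Z$. Put $r_1=r$ and $r_{n+1}=r_n^{N^3}$. For small $r$ we have $\sum_{j\ge n}r_j^{1/N}\le2r_n^{1/N}$, and all the loops below stay in $\mathscr U$.

We define step functions $Y_n$, starting from $Y_0\equiv Z$. To each value of $Y_{n-1}$ apply Proposition~\ref{prop:wave} at scale $r_n$, as~\eqref{eq:size} allows. Cut the corresponding time interval into many equal pieces. On each piece let $Y_n$ run through the values of $W$, for durations proportional to their probabilities. Let $A^n_\mu(t)=\int_0^tF_\mu(Y_n)$ and $k^n(t)=\int_0^tK(Y_n)$. Since $F_\mu(W)/\log(2/\mu)$ is bounded, for sufficiently short pieces
\begin{equation}\label{eq:step}
\|A^n_\mu-A^{n-1}_{\mu\vee r_n}-\Lambda(\mu,r_n)k^{n-1}\|\le2r_n^{1/N}\log(2/\mu),\qquad\mu\in(0,1].
\end{equation}
Divide by $\log(2/\mu)$ and let $\mu\to0$. By~\eqref{eq:lia}, $\|k^n\|\le2r_n^{1/N}$ for $n\ge1$.

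Set $B^n_\mu=A^n_{\mu\vee r_{n+1}}$. Using~\eqref{eq:step} with $\mu\vee r_{n+1}$ in place of $\mu$, we find
\[
\sup_\mu\|B^n_\mu-B^{n-1}_\mu\|\le N\|k^{n-1}\|+2r_n^{1/N}\log(2/r_{n+1}).
\]
For small $r$ the sum of these bounds is at most $N\|K(Z)\|+1$. The $Y_n$ converge uniformly to a path $Y$, and $B^n_\mu\to A_\mu$ for each $\mu>0$. We have just seen that this convergence is uniform in $\mu$. As each $B_\mu^n$ is independent of $\mu$ for small $\mu$, the path $Y$ is balanced. Since $B^0_\mu(t)=tF_{\mu\vee r}(Z)$, estimate~\eqref{eq:cascade} follows from~\eqref{eq:lia}.

Finally $|Y(t)_\xi-Y(t)_\eta|\ge r_n^N|\xi-\eta|-4r_n^{N^2}$ for every $n$, so $Y(t)$ is simple.
\end{proof}

\begin{remark}
If $U$ is uniform on $[0,1]$, then $Y(U)$ is a random filament whose mean self-induced velocity $\E L_\mu(Y(U))=A_\mu(1)$ converges uniformly as the core shrinks. This is the form that Gallavotti's mechanism takes here.
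\end{remark}

\section{Evolution below the critical regularity}\label{sec:evol}

\subsection{Existence and non-uniqueness}
For a balanced path let $j(Y)=\max_t\diam\{Y(t-),Y(t),Y(t+)\}$ be the size of its largest jump in $\CC^\gamma$, with $Y(0-)=Y(0)$ and $Y(T+)=Y(T)$.

\begin{theorem}\label{th:main}
In either case let $Z\in C([0,1];\MM)$ and $\delta,T>0$. There is $Y\in C([0,T];\MM)$, which is a solution in case \textup{(L)} and an Euler filament in case \textup{(E)}, such that
\[
Y(0)=Z(0),\qquad Y(T)=Z(1),\qquad\sup_t\|Y(t)-Z(t/T)\|_\gamma\le\delta .
\]
The loop $Y(t)$ is simple for almost every $t$. If $T$ is small enough, depending on $Z$ and $\delta$, we can also require
\begin{equation}\label{eq:small}
\sup_\mu\|R_\mu\|\le2\diam\Phi(Z([0,1]))+\delta .
\end{equation}
\end{theorem}

If $\gamma>1$ and the loops $Z(t)$ are embedded, then for small $\delta$ all the $Y(t)$ are embedded. By Theorem~\ref{th:rigid}, neither of the bounds $\gamma<3/2$ and $\gamma<1$ can therefore be raised.

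\begin{proof}
Let $\eps_n=2^{-n}\eps_0$ with $\eps_0$ small. Concatenate cascades about loops of $\Emb\cap\MM$ close to the values of $Z$ on a fine grid, and reset the two end values to $Z(0)$ and $Z(1)$. This gives a balanced path within $\eps_0$ of $Z$, with jumps smaller than $\eps_0$. Let $Y^0$ be this path rescaled to $[0,T]$. Its integrals $A_\mu$ are $O(T)$, uniformly in $\mu$.

Obtain $Y^{n+1}$ from $Y^n$ by Lemma~\ref{lem:corr} below, with $\KK=Z([0,1])$ and $(\eps,\eps')=(\eps_n,\eps_{n+1})$. All these paths stay within $C\eps_0$ of $Z$. They converge uniformly to a path $Y$ in $\MM$, which is continuous because $j(Y^n)\to0$. Their defects satisfy
\[
\sup_\mu\|R^{n+1}_\mu-R^n_\mu\|\le\|R^n_0\|+C\eps_n,\qquad\|R_0^{n+1}\|\le\eps_{n+1}.
\]
So $R^n_\mu\to R_\mu$ uniformly in $\mu$, and $\limsup_{\mu\to0}\|R_\mu\|\le C\eps_n$ for every $n\ge1$. Thus $\|R_\mu\|\to0$. Also $\sup_\mu\|R_\mu\|\le2\sup_\mu\|R^0_\mu\|+C\eps_0$, which gives~\eqref{eq:small}. By the Borel--Cantelli lemma almost every time is affected by only finitely many corrections, so that $Y(t)$ is a value of some cascade.
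\end{proof}

\subsection{Correction of the defect}
The first lemma says that the divergent part $K$ points in every direction that we need.

\begin{lemma}\label{lem:cone}
Let $\OO\subset\MM$ be relatively open and connected. The closed convex cone in $\BB$ generated by $\{K(Z):Z\in\OO\cap\Emb\}$ contains the closed linear span of the vectors $\Phi(Z)-\Phi(\wt Z)$ and $F_\mu(Z)$, where $Z,\wt Z\in\OO$ and $\mu\in(0,1]$.
\end{lemma}

\begin{proof}
A continuous functional on $\BB$ is a pair $(m,\psi)$, where $m$ is a vector measure on $\T$ and $\psi\in H^6$ is absent in case (L). Suppose that
\begin{equation}\label{eq:pos}
\langle m,K^L(Z)\rangle+K^E(Z)(\psi)\ge0\qquad\text{for all }Z\in\OO\cap\Emb .
\end{equation}
By the Hahn--Banach theorem it is enough to show that $(m,\psi)$ annihilates the vectors in the statement.

\emph{Step 1: $m=0$.} Fix $Z\in\OO\cap\Emb$, a smooth function $f$ and $\beta$ with $1\vee\gamma<\beta<3/2$. For $k\in2\pi\mathbb N$ and $\theta$ uniform let
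\[
w=k^{-\beta}\bigl(f(\xi)\cos(k\xi+\theta)\,e_i+\sin(k\xi+\theta)\,e_j\bigr).
\]
For large $k$ we have $\Pi(Z+w)\in\OO\cap\Emb$. The term linear in $w''$ has zero mean, so
\begin{align*}
\E K^L(Z+w)&=|Z'|^{-3}\,\E\bigl[w'\wedge w''-3(\tg\cdot w')\,\tg\wedge w''\bigr]+O(1+k^{4-3\beta})\\
&=\tfrac12k^{3-2\beta}\Bigl(f\,|Z'|^{-3}(3\,\tg\otimes\tg-\id)(e_i\wedge e_j)+o(1)\Bigr).
\end{align*}
In case (E), \eqref{eq:var} gives $q(Z+w)=O(k^{-\beta})$, so $\Pi$ changes $K^L$ by $O(1)$. The lengths are bounded, and hence so is $K^E$. Divide~\eqref{eq:pos} by $k^{3-2\beta}$ and let $k\to\infty$. As $f,i,j$ are arbitrary and $3\,\tg\otimes\tg-\id$ is invertible, $m=0$. This settles case (L).

\emph{Step 2: the symmetric gradient $\Def\varphi$ vanishes on $U=\bigcup_{Z\in\OO}Z(\T)$.} Otherwise it is non-zero at some point $Z_{\xi_0}$ with $Z\in\OO\cap\Emb$. Since its trace is zero, there is $v$, not tangent to $Z$ there, with $v\cdot\nabla\varphi(Z_{\xi_0})v>0$. Let $w=k^{-\beta}\chi(\xi)\sin(k\xi)v$, where now $\gamma<\beta<1$ and $\chi$ is a narrow bump at $\xi_0$. The projection along $v$ embeds a neighbourhood of $\operatorname{supp}\chi$, so $\Pi(Z+w)\in\OO\cap\Emb$ for large $k$. This loop has length of order $k^{1-\beta}$, almost all of it near $Z_{\xi_0}$ and with tangent close to $\pm v/|v|$. Hence $K^E(\Pi(Z+w))(\psi)\to-\infty$, contrary to~\eqref{eq:pos}.

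\emph{Step 3: $U$ is open.} Let $Z\in\OO$ and $\xi_0\in\T$. The eighteen functionals $\chi\mapsto\oint\chi\,\rho_i(Z)\cdot(e_j\wedge dZ)$ are integrals of $\chi$ against continuous functions of $\xi$. They tend to $0$ along bumps of height one shrinking to $\xi_0$, so evaluation at $\xi_0$ is not in their span. Hence some smooth $\chi$ with $\chi(\xi_0)=1$ is annihilated by all of them. For $y\in\R^3$ we then have $J(Z+\chi y)=J_0+O(|y|^2)$. The $C^1$ map
\[
y\mapsto\Pi(Z+\chi y)_{\xi_0}=Z_{\xi_0}+y+O(|y|^2)
\]
therefore covers a neighbourhood of $Z_{\xi_0}$.

The set $U$ is also connected, being a continuous image of $\OO\times\T$. By Step 2, $\varphi=\sum c_i\rho_i$ on $U$. Thus $E_\mu(Z)(\psi)=0$ for $Z\in\OO$. By~\eqref{eq:var} the function $\omega^Z(\psi)-\sum c_iJ_i(Z)$ is locally constant on $\OO$, so $\omega^Z(\psi)$ is constant there.
\end{proof}

\begin{lemma}\label{lem:corr}
For every compact $\KK\subset\MM$ there are $C,\eps_*>0$ with the following property. Let $Y$ be balanced and within $\eps_*$ of $\KK$, with $j(Y)<\eps\le\eps_*$, and let $0<\eps'\le\eps$. By replacing $Y$ with rescaled cascades on finitely many intervals, of total length less than $\eps'$, we can obtain a balanced path $\wt Y$ with the same end values, such that
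\begin{gather*}
\sup_t\|\wt Y(t)-Y(t)\|_\gamma\le C\eps,\qquad j(\wt Y)<\eps',\\
\|\wt R_0\|\le\eps',\qquad\sup_\mu\|\wt R_\mu-R_\mu\|\le\|R_0\|+C\eps .
\end{gather*}
\end{lemma}

\begin{proof}
Fix $\eta$ much smaller than $\eps'$.

\emph{Step 1: reducing the jumps.} There are finitely many times $t$ with a jump of size at least $\eta$. For each of them join $Y(t-)$ to $Y(t+)$ by a path in $\OO(Y(t-),\eps)$. Approximate this path closely by a concatenation of cascades, and substitute the latter for $Y$ on a short interval around $t$. As the interval shrinks, the contribution to $A_\mu$ of the inserted piece tends to zero uniformly in $\mu$, by rescaling. So does that of the deleted piece, by equicontinuity. The new path has jumps smaller than $\eta$, and both $Y$ and $R_\mu$ have changed by at most $C\eps$. We may therefore assume that $j(Y)<\eta$.

\emph{Step 2: cancelling $R_0$.} Choose $0=t_0<\dots<t_I=T$ such that $Y$ and $A_0$ oscillate by less than $\eta$ on each $[t_i,t_{i+1}]$. Let $v_i=R_0(t_{i+1})-R_0(t_i)$, so that $\|v_i\|\le C\eta$. By Lemma~\ref{lem:cone} there are finitely many $c_{ik}>0$ and $Z_{ik}\in\OO(Y(t_i),\eta)\cap\Emb$ with
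\[
\Bigl\|v_i-\sum_kc_{ik}K(Z_{ik})\Bigr\|\le\eta/I .
\]
Dividing the $c_{ik}$ by a large integer and repeating the list that many times, we may assume that all partial sums have norm at most $C\eta$.

Now take cascades about the $Z_{ik}$, all at the \emph{same} scale $r$, and rescale them to the durations $c_{ik}/\log(1/r)$. For each $i$ substitute their concatenation for $Y$ on a subinterval of $(t_i,t_{i+1})$. By~\eqref{eq:cascade} each cascade contributes to $\wt A_\mu$ the amount
\[
\lambda_\mu c_{ik}K(Z_{ik})+O\Bigl(\frac1{\log(1/r)}\Bigr),\qquad\lambda_\mu=\frac{\log(\mu\vee r)}{\log r}\in[0,1],
\]
and an initial part of it contributes the corresponding fraction, with the same error. The deleted pieces are again negligible as $r\to0$. For small $r$ and $t\in[t_i,t_{i+1}]$ we get
\[
\wt A_\mu(t)-A_\mu(t)=\lambda_\mu\sum_{l<i}v_l+O(\eta)=\lambda_\mu R_0(t)+O(\eta).
\]
Since $\wt Y-Y=O(\eta)$, it follows that $j(\wt Y)=O(\eta)$ and $\wt R_\mu=R_\mu-\lambda_\mu R_0+O(\eta)$, uniformly in $\mu\in[0,1]$. As $\lambda_0=1$, the lemma is proved.
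\end{proof}

\section{Steady filaments}\label{sec:steady}

In equation~\eqref{eq:eul} the average over time can be replaced by an average along the curve.

\begin{theorem}\label{th:steady}
For $1/2<\gamma<1$, simple steady loops are dense in $\CC^\gamma$.
\end{theorem}

We use helices of slowly varying radius. For $Z\in\Emb$ let $\pi_Z$ be the image of Lebesgue measure under $\xi\mapsto(Z_\xi,\tg_\xi)\in\R^3\times S^2$. For a function $f$ and a probability $\pi$ on $\R^3\times S^2$ set
\[
S_f(\pi)(\psi)=-\int f(x,\tg)\;\tg\cdot\nabla\varphi(x)\,\tg\;d\pi .
\]
Let $P$ be the Markov kernel that fixes $x$ and moves $\tg$ to a uniform point at angular distance $\arctan\sqrt2$ from it.

\begin{lemma}\label{lem:helix}
The following holds for all large $N$. Let $Z\in\Emb$, $r\le M(Z)^{-N}$ and $\|f\|_{C^3}\le\min(1,\frac13\min|Z'|)$. There is $W\in\Emb$ which satisfies~\eqref{eq:size}, $|W'|\ge|Z'|$ and, for all $\mu\in(0,1]$,
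\begin{multline*}
\bigl\|E_\mu(W)-E_{\mu\vee r}(Z)-\log^+(r/\mu)\,S_f(\pi_Z)\bigr\|\\
\le N\bigl(\|K^E(Z)\|+\|f\|_\infty\bigr)+r^{1/N}\log(2/\mu).
\end{multline*}
If $f=0$, the Kantorovich distance from $\pi_W$ to $\pi_ZP$ is at most $r^{1/N}$.
\end{lemma}
\begin{proof}
This is done in Appendix~\ref{app:helix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:steady}]
Fix $Z_0\in\Emb$, a large $N$ and a small $r_1$. Let $r_{n+1}=r_n^{N^3}$ and $l_n=\log(r_n/r_{n+1})$. By a \emph{coil} we mean a sequence $(Z_n)$ in which $Z_n$ comes from $Z_{n-1}$ by Lemma~\ref{lem:helix}, with scale $r_n$ and an admissible function $f_n/l_n$. As in Proposition~\ref{prop:cascade}, a coil converges to a simple loop $Z_\infty$, and $\|Z_\infty-Z_n\|_\gamma\le2r_{n+1}^{1/N}$.

Dividing the estimate of the lemma by $\log(2/\mu)$ and letting $\mu\to0$ gives $\|K^E(Z_n)\|\le C\|f_n\|_\infty/l_n+r_n^{1/N}$. Put $B^n_\mu=E_{\mu\vee r_{n+1}}(Z_n)$ and $\lambda_{n,\mu}=\min(1,l_n^{-1}\log^+(r_n/\mu))$. For $n\ge2$ and all $\mu$ we obtain
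\begin{equation}\label{eq:coil}
\bigl\|B^n_\mu-B^{n-1}_\mu-\lambda_{n,\mu}S_{f_n}(\pi_{Z_{n-1}})\bigr\|\le C\frac{\|f_{n-1}\|_\infty}{l_{n-1}}+C\frac{\|f_n\|_\infty}{l_n}+\delta_n,
\end{equation}
where $(\delta_n)$ is a fixed summable sequence. Suppose that $f_n=0$ for large $n$. Then $B^n_\mu\to E_\mu(Z_\infty)$ uniformly in $\mu$, so the limit
\[
v=\lim_{\mu\to0}E_\mu(Z_\infty)=\lim_nE_{r_{n+1}}(Z_n)
\]
exists. Let $\pi$ be the weak limit of a subsequence of $(\pi_{Z_n})$.

\emph{Step 1: $v$ lies in the closure of $\{S_f(\pi):f\in C_c^\infty\}$.} Along a further subsequence $\pi_{Z_{n-4}}$ tends to some $\pi'$, and $\pi=\pi'P^4$. Four steps of length $\arctan\sqrt2>\pi/4$ join any two points of the sphere, so $\operatorname{supp}\pi=Z_\infty(\T)\times S^2$. Let $\psi$ be annihilated by all the $S_f(\pi)$. Then $\Def\varphi=0$ on $Z_\infty(\T)$, and we have to show that $v(\psi)=0$.

On $Z_n$ we have $\Def\varphi=O(r_n^{N^2})$, and the curvature of $Z_n$ is at most $r_n^{-3N}$. A difference quotient over an arc of length $r_n^{N^2/2}$ shows that $\tg\cdot\nabla\Def\varphi\to0$ uniformly on $Z_n$. Hence this function vanishes on $\operatorname{supp}\pi$, which means $\nabla\Def\varphi=0$ on $Z_\infty(\T)$. Second derivatives of $\varphi$ are linear combinations of first derivatives of $\Def\varphi$, so $\nabla^2\varphi=0$ on $Z_\infty(\T)$.

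It follows that $\nabla\varphi\circ Z_\infty$ has increments $O(|\xi-\eta|^{2\gamma})$, so it is a constant antisymmetric matrix. Repeating this argument, we see that $\varphi$ coincides on $Z_\infty(\T)$ with a rigid field $\rho$. Since~\eqref{eq:sym} vanishes for $\rho$, Lemma~\ref{lem:lia} gives
\begin{align*}
|E_{r_{n+1}}(Z_n)(\psi)|&=\Bigl|\oint(\varphi-\rho)(Z_n)\cdot(L_{r_{n+1}}(Z_n)\wedge dZ_n)\Bigr|\\
&\le C_\psi\,r_n^{N^2-CN}\log(2/r_{n+1}).
\end{align*}
For large $N$ this tends to zero, so $v(\psi)=0$.

\emph{Step 2: iteration.} Start from the coil in which every $f_n$ is zero. Suppose that the $j$-th coil has finitely many non-zero $f_n$, and denote its data by $Z^j_\infty$, $v_j$ and $\pi$. By Step 1 there is $f$ with $\|v_j+S_f(\pi)\|<2^{-j}$. Take $n$ large, with $n-1$ in the subsequence defining $\pi$, so that $f/l_n$ is admissible. The next coil keeps $Z_0,\dots,Z_{n-1}$, uses $f_n=f$, and uses zero afterwards. By~\eqref{eq:coil},
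\[
E_\mu(Z_\infty^{j+1})-E_\mu(Z_\infty^j)=\lambda_{n,\mu}S_f(\pi)+o(1)\qquad(n\to\infty),
\]
uniformly in $\mu$. For large $n$ we thus have $\|v_{j+1}\|\le2^{-j}$, and the left-hand side has norm at most $\|v_j\|+2^{-j}$ for all $\mu$.

These coils stabilize term by term to a coil with a simple limit $Z_\infty=\lim_jZ^j_\infty$. Moreover $E_\mu(Z^j_\infty)\to E_\mu(Z_\infty)$ uniformly in $\mu$. Since $v_j\to0$, the loop $Z_\infty$ is steady. It lies within $2r_1^{1/N}$ of $Z_0$.
\end{proof}

\section{Random vortex filaments}\label{sec:random}

\subsection{Rough initial conditions}
An \emph{enhanced loop} is a pair $(X,\omega)\in\CC\times H^{-6}$ which is the limit as $u\to0$ of $(X^u,\omega^{X^u})$, where $u\in(0,1]\mapsto X^u$ is continuous in $\CC^\gamma$ for a given $\gamma\in(1/2,1)$. Its impulse and its non-degeneracy are defined through $\omega$.

For an initial condition that is only a continuous or an enhanced loop, we read Definition~\ref{def:sol} as follows. The path $Y$ belongs to $C((0,\infty);\CC^\gamma)$, the state $\Phi(Y(t))$ tends to the initial condition as $t\to0$, and each $F_\mu(Y(\cdot))$ is integrable near $0$. The limits~\eqref{eq:lag} and~\eqref{eq:eul} are uniform on bounded time intervals, including $t=0$.

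\begin{theorem}\label{th:cauchy}
\begin{enumerate}
\item[(a)] Let $1/2<\gamma<3/2$. Every continuous loop is the initial condition of infinitely many global solutions of~\eqref{eq:BS} in $C((0,\infty);\CC^\gamma)$.
\item[(b)] Let $1/2<\gamma<1$. Every non-degenerate enhanced loop, and every smooth embedded loop, is the initial condition of infinitely many global Euler filaments in $C((0,\infty);\CC^\gamma)$.
\end{enumerate}
In both cases $Y(t)$ is simple for almost every $t$.
\end{theorem}

\begin{proof}
We first find a continuous path $Z:(0,u_0]\to\MM$ such that $\Phi(Z(u))$ tends to the initial condition as $u\to0$. In (a) it is enough to mollify. For a circle, the only degenerate element of $\Emb$, take coplanar ellipses with the same centre and area.

For a non-degenerate $(X,\omega)$ let $J_0$ be its impulse and choose the $\zeta_j$ as in~\eqref{eq:nondeg}. The functions $J_i(\Psi_q\circ X^u)=\omega^{X^u}(\Psi_q^*\psi_i)$ and their $q$-derivatives extend continuously to $u=0$. At $(q,u)=(0,0)$ the derivative is the invertible matrix in~\eqref{eq:nondeg}. So there is a continuous $q(u)$, tending to $0$, for which $Z(u)=\Psi_{q(u)}\circ X^u$ has impulse $J_0$. Push-forward by $\Psi_q$ is bounded and strongly continuous on $H^{-6}$. Hence $\Phi(Z(u))\to(X,\omega)$, and $Z(u)$ is non-degenerate for small $u$.

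Choose $u_j\downarrow0$ with $\diam\Phi(Z((0,u_j]))\le2^{-j}$. Apply Theorem~\ref{th:main} to the restriction of $Z$ to $[u_{j+1},u_j]$. Take $\delta\le2^{-j}$ so small that the values of $\Phi$ are also approximated within $2^{-j}$. Take the duration $T_j$ so small that~\eqref{eq:small} holds and
\[
T_j\sup_{u_{j+1}\le u\le u_j}(2+\|Z(u)\|_\gamma)^4\le2^{-j}.
\]
Concatenate these pieces so that they accumulate at $t=0$. The last condition makes $F_\mu(Y(\cdot))$ integrable. The defect of the $j$-th piece is at most $3\cdot2^{-j}$ for all $\mu$, and it tends to zero with $\mu$. By dominated convergence the total defect tends to zero uniformly.

We continue $Y$ on successive unit time intervals by Theorem~\ref{th:main}, along any paths in $\MM$ we like. Different choices give different solutions.
\end{proof}

\subsection{Brownian and fractional Brownian loops}
Let $\wt X$ be a fractional Brownian motion in $\R^3$ of Hurst index $H$. As in~\cite{BGR}, the fractional Brownian loop is
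\[
X_\xi=\wt X_\xi-\tfrac12\bigl(\xi^{2H}+1-(1-\xi)^{2H}\bigr)\wt X_1,\qquad\xi\in[0,1].
\]
Theorem~\ref{th:cauchy}(a) applies to it for every $H\in(0,1)$. For $H>1/3$ we use the following known fact (see \cite[Sec.~5]{BGR}, \cite{CQ} and \cite[Ch.~15]{FV}): the dyadic piecewise linear approximations $X^{(n)}$ converge almost surely as H\"older rough paths, of any index in $(1/3,\min(H,1/2))$. The rough integral along the limit defines the current $\omega^X$. For $H=1/2$ this is the Stratonovich current of the Brownian bridge.

\begin{corollary}\label{cor:fbm}
Let $1/3<H<1$ and $1/2<\gamma<1$. Almost surely $(X,\omega^X)$ is the initial condition of infinitely many global Euler filaments in $C((0,\infty);\CC^\gamma)$.
\end{corollary}

\begin{proof}
Deform $X^{(n)}$ continuously into $X^{(n+1)}$ by moving the midpoints into place one after another. An intermediate loop agrees with $X^{(n+1)}$ before some dyadic interval and with $X^{(n)}$ after it, and on that interval it has length $o(1)$. By continuity of the rough integral, $\int_0^\xi\psi(X^{(n)})\cdot dX^{(n)}$ converges uniformly in $\xi$ and in $\|\psi\|_{H^6}\le1$. Hence $(X,\omega^X)$ is an enhanced loop.

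It remains to prove non-degeneracy. Let $h\in C_c^\infty((0,1);\R^3)$ trace once a non-circular ellipse through the origin. By density of polynomials there are monomial fields $\zeta_j$ for which the determinant in~\eqref{eq:nondeg}, call it $\mathscr D(Z)$, is non-zero at $h$. The function $\mathscr D$ is a homogeneous polynomial in the loop. Passing to the limit from $X^{(n)}+\lambda h^{(n)}$, we see that almost surely $\lambda\mapsto\mathscr D(X+\lambda h)$ is a polynomial with leading coefficient $\mathscr D(h)\neq0$. By Fubini's theorem there is $\lambda$ such that $\mathscr D(X+\lambda h)\ne0$ almost surely. But $h$ belongs to the Cameron--Martin space of $\wt X$ and $h_1=0$, so $X+\lambda h$ and $X$ have equivalent laws. Thus $\mathscr D(X)\ne0$ almost surely, and Theorem~\ref{th:cauchy}(b) applies.
\end{proof}

\appendix
\section{Proofs of some lemmas}\label{sec:app}

Throughout we assume $\|\psi\|_{H^6}\le1$ and use formula~\eqref{eq:sym} for $E_\mu$. With $Q_0=x^2+\nu^2$ put
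\[
k^0_L(x,\nu)=\tfrac12x^2Q_0^{-3/2},\qquad k^0_E(x,\nu)=Q_0^{-1/2}-\tfrac12x^2Q_0^{-3/2}.
\]

\subsection{Proof of Lemma~\ref{lem:lia}}\label{app:lia}
Fix $s$ and integrate over the second point $s+h$, $|h|\le\ell/2$. The integrands for $L_\mu$ and for $E_\mu$ are sums of terms
\[
|h|^{-1}\,y_1(h)\,\bigl(y_2(h)+\mu^2/h^2\bigr)^{-k/2},\qquad k\in\{1,3\},
\]
where $y_2=|z(s+h)-z(s)|^2/h^2\ge M(Z)^{-C}$ and $y_i(h)=y_i(0)+O_*(|h|)$. This gives $F_\mu(Z)=O_*(\log(2/\mu))$.

Freezing the $y_i$ at $h=0$ yields $k_L^0(h,\mu)\,\tg\wedge\kappa$ and $-k^0_E(h,\mu)\,\tg\cdot\nabla\varphi\,\tg$ respectively. The integral of each of these kernels equals $\log(1/\mu)+O_*(\mu)$ plus a constant independent of $\mu$. The remainder differs from its value at $\mu=0$ by $O_*(\min(1,\mu^2/h^2))$, which integrates to $O_*(\mu)$. This proves~\eqref{eq:lia}.

For~\eqref{eq:stab} use the parameter $\xi$. The numerator in $L_\mu$ is $(Z_{\xi+h}-Z_\xi-hZ'_{\xi+h})\wedge Z'_{\xi+h}$. It is at most $Mh^2\|Z\|_{C^2}$, and replacing $Z$ by $\wt Z$ changes it by at most
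\[
h^2\bigl(M\|Z-\wt Z\|_{C^2}+\|Z\|_{C^2}\|Z-\wt Z\|_{C^1}\bigr).
\]
The factor $G_\mu^3$ changes by at most $M^C\|Z-\wt Z\|_{C^1}(|h|+\mu)^{-3}$. The integrand of~\eqref{eq:sym} changes by at most $M^C\|Z-\wt Z\|_{C^1}(|h|+\mu)^{-1}$. Integration in $h$ gives~\eqref{eq:stab}.\qed

\subsection{Proof of Lemma~\ref{lem:two}}\label{app:two}
We have $w=O_*(r)$ and $c'=\tg+a\cos\theta\,\nn+O_*(r^{1-\sigma})$. Hence $\tg(s)\cdot c'(s+h)\ge1/2$ for $|h|\le M(Z)^{-C}$. For larger $h$ the chords of $c$ and $z$ are comparable. This proves the first assertion.

Fix $s$. We split the integral over $s+h$ at $|h|=r^{1/3}$, both for $c$ and for $z$.

\emph{The far part.} In $L_\mu(c)$ replace $c$ by $z$ inside $\nabla G_\mu$. The error is $O_*(r\int_{|h|>r^{1/3}}|h|^{-3}dh)=O_*(r^{1/3})$. What then remains of the difference from $L_\mu(Z)$ is
\[
\int_{|h|>r^{1/3}}\nabla G_\mu(z(s)-z(s+h))\wedge w'(s+h)\,dh,
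\]
which is $O_*(r^{1/3})$ by an integration by parts. For $E_\mu$ do the same in each of the two variables. As $\Theta_\mu=O_*(|h|^{-1})$ and $\nabla\Theta_\mu=O_*(h^{-2})$, the error is $O_*(r^{2/3})$.

\emph{The near part of $L_\mu$.} Put $h=rx$ and $\nu=\mu/r$. Let $\tg,\nn,\kappa,\theta$ now denote the values at $s$, let $\mm=\tg\wedge\nn$, and write $\kappa=\kappa_1\nn+\kappa_2\mm$. Given $(\tau,\lambda)$, the variables $\theta$ and $\nn$ are independent and uniform. Set
\[
p(x)=a\sin(\theta+x),\qquad u(x)=-xp(x)+b\cos(\theta+x).
\]
By Taylor's formula, $C(x)=(c(s+rx)-z(s))/r$ equals $C_0+rC_1+C_2$, where
\[
C_0=x\tg+p\nn,\qquad C_1=\tfrac12x^2\kappa+\kappa_1u\,\tg+\tau xp\,\mm+\lambda xp'\,\nn .
\]
With $\epsilon=r(1+|b|+|x|)$, the first two derivatives of $rC_1$ are $O_*(\epsilon)$, and those of $C_2$ are $O_*(\epsilon^2)$.

Write $\Delta f=f(x)-f(0)$. The near part is $r^{-1}\int_{|x|\le r^{-2/3}}I(C)\,dx$, where
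\[
I(C)=\frac{(\Delta C-xC'(x))\wedge C'(x)}{(|\Delta C|^2+\nu^2)^{3/2}} .
\]
Consider $I$ as a function of $C$ near $C_0$, in the seminorm $\sup_{[-|x|,|x|]}(|C'|+|C''|)$. Since $|\Delta C|\ge|x|/2$, its first two differentials are bounded by a constant times $\min(|x|,x^2)/(|x|+\nu)^3$. Replacing $I(C)$ by $I(C_0)+r\,DI(C_0)C_1$ therefore costs
\[
O_*\Bigl(\frac1r\int_{|x|\le r^{-2/3}}\epsilon^2\,\frac{\min(|x|,x^2)}{(|x|+\nu)^3}\,dx\Bigr)=O_*\bigl(r^{1/3}+r^{1-2\sigma}\log(2/\mu)\bigr).
\]

The term $I(C_0)$ is $\mm$ times a scalar independent of $\nn$, so it has zero mean. The terms containing $\tau$ and $\lambda$ have zero mean too. With $Q=x^2+(\Delta p)^2+\nu^2$, the rest of $DI(C_0)C_1$ is
\begin{multline*}
\kappa_1\mm\Bigl[\frac{\frac12x^2+p'\Delta u-u'\Delta p}{Q^{3/2}}-\frac{3(xp'-\Delta p)(2x\Delta u+x^2\Delta p)}{2Q^{5/2}}\Bigr]\\
+\kappa_2\,\frac{-\frac12x^2\nn+(x\Delta p-\frac12x^2p')\tg}{Q^{3/2}} .
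\end{multline*}
Now $\E[\kappa_1\mm]=-\E[\kappa_2\nn]=\frac12\tg\wedge\kappa$ and $\E\kappa_2=0$. Up to the error above, the mean of the near part is thus $\tg\wedge\kappa\int k_L\,dx$, where
\[
k_L=\E\Bigl[\frac{x^2+p'\Delta u-u'\Delta p}{2Q^{3/2}}-\frac{3(xp'-\Delta p)(2x\Delta u+x^2\Delta p)}{4Q^{5/2}}\Bigr].
\]
For $z$ itself, that is for $a=b=0$, the kernel is $k^0_L$.

In $k_L$ the parameter $b$ always comes with a factor $a$, so the following bounds are uniform. For $|x|\ge1$ we have $k_L-k_L^0=O(x^{-2})$. For $|x|\le1$,
\begin{equation}\label{eq:origin}
k_L=O\Bigl(\frac1{|x|+\nu}\Bigr),\qquad k_L=\frac{\alpha_L}{2|x|}+O\Bigl(1+\frac{\nu^2}{|x|^3}\Bigr).
\end{equation}
To identify the coefficient, note that at $x=0$ we have $p'=a\cos\theta$, $p''=-a\sin\theta$, $u'=-(a+b)\sin\theta$ and $u''=-(2a+b)\cos\theta$. So the coefficient of $1/|x|$ is
\[
\tfrac14\E\bigl[(2+a(a+b)+a^2\cos^2\theta)g^{-3/2}-3a(a+b)\sin^2\theta\,g^{-5/2}\bigr].
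\]
The derivative of $\sin\theta\cos\theta\,g^{-3/2}$ has zero mean, which gives $3\E[\sin^2\theta\,g^{-5/2}]=\E[(1+\sin^2\theta)g^{-3/2}]$. The coefficient is therefore $\alpha_L/2$. Since $\alpha_L(0,0)=1$, we conclude that
\begin{equation}\label{eq:Lambda}
\int_{|x|\le r^{-2/3}}(k_L-k_L^0)\,dx=(\alpha_L-1)\log^+(r/\mu)+\Lambda_L,
\end{equation}
with $\Lambda_L$ bounded and independent of $Z$. By~\eqref{eq:lia}, $L_\mu(Z)-\log^+(r/\mu)K^L(Z)=L_{\mu\vee r}(Z)+O_*(r)$. The formula for $L_\mu$ follows.

\emph{The near part of $E_\mu$.} Here $b$ is bounded. Replace $\varphi$ by its affine approximation at $z(s)$, with matrix $D$, and replace $C$ by $C_0$. The integrand changes by $O_*((r+|h|)/(|h|+\mu))$, which is acceptable. We are left with
\begin{equation}\label{eq:frozen}
-\int_{|x|\le r^{-2/3}}\Bigl[\frac{C_0'(x)\cdot DC_0'(0)}{Q^{1/2}}-\frac{(\Delta C_0\cdot D\Delta C_0)\;C_0'(x)\cdot C_0'(0)}{2Q^{3/2}}\Bigr]dx .
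\end{equation}
As $\operatorname{tr}D=0$, we have $\E[\nn\cdot D\nn]=-\frac12\tg\cdot D\tg$. The mean of~\eqref{eq:frozen} is thus $-\tg\cdot D\tg\int k_E\,dx$, where
\begin{equation}\label{eq:kE}
k_E=\E\Bigl[\frac{1-\frac12p'(0)p'(x)}{Q^{1/2}}-\frac{(x^2-\frac12(\Delta p)^2)(1+p'(0)p'(x))}{2Q^{3/2}}\Bigr].
\end{equation}
For $|x|\le1$ this kernel satisfies~\eqref{eq:origin} with $\alpha_E$ in place of $\alpha_L$. For $|x|\ge1$,
\[
k_E-k_E^0=-\tfrac14a^2\cos x\,\bigl(Q_0^{-1/2}+x^2Q_0^{-3/2}\bigr)+O(|x|^{-3}).
\]
The integral of this over $1\le|x|\le r^{-2/3}$ is bounded, by parts. So~\eqref{eq:Lambda} holds for $k_E$ as well, and we conclude as before.\qed

\subsection{Proof of Lemma~\ref{lem:helix}}\label{app:helix}
The function $\alpha(a)=(1-a^2/2)(1+a^2)^{-1/2}$ has negative derivative on $[1,2]$, vanishes at $\sqrt2$, and takes there every value in $[-1/3,1/3]$. Define $a(s)\in[1,2]$ by
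\[
\alpha(a)=f(Z,\tg)/|Z'|,\qquad\text{so that}\qquad\alpha(a)\,ds=f(Z,\tg)\,d\xi .
\]
Then $\|a\|_{C^3}=O_*(1)$. Let $\nn$ be a periodic solution of~\eqref{eq:frame} with $\tau=1/r+O_*(1)$. Put $c=z+ra\nn$, and let $W$ be the mollification of $c$ at scale $r^4$.

We have $c'=\tg+a\,\tg\wedge\nn+O_*(r)$. This gives $|W'|\ge|Z'|$ and, on averaging over each turn, the assertion about $\pi_W$. The bounds~\eqref{eq:size}, the passage from $c$ to $W$ and the far part of $E_\mu(c)$ are handled as in Proposition~\ref{prop:wave} and Lemma~\ref{lem:two}.

With the same error as before, the near part at $s$ is~\eqref{eq:frozen}, where now
\[
C_0=x\tg+p(x),\qquad p(x)=a(s)(\cos x\;\nn+\sin x\;\mm),\qquad Q=x^2+|\Delta p|^2+\nu^2 .
\]
Measure the angle of $\nn$ against a periodic solution of~\eqref{eq:frame} with twist $O_*(1)$. Then~\eqref{eq:frozen} is a trigonometric polynomial of degree two in this angle. Its coefficients and their $s$-derivatives are $O_*(\log(2/\mu))$, while the angle turns at the constant rate $1/r+O_*(1)$. Integrating by parts in $s$, we may replace the polynomial by its mean, with an error $O_*(r\log(2/\mu))$.

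In this mean the antisymmetric part of $D$ contributes an odd function of $x$, which integrates to zero. The symmetric part gives~\eqref{eq:kE}, with the products read as scalar products. This kernel satisfies~\eqref{eq:origin} with coefficient $\alpha(a)$. For $|x|\ge1$ it has the same form as before, because $p'(0)\cdot p'(x)=a^2\cos x$. These estimates persist after differentiation in $a$. Therefore
\begin{multline*}
E_\mu(W)(\psi)=E_{\mu\vee r}(Z)(\psi)-\oint\bigl[\alpha(a)\log^+(r/\mu)+\Lambda(a,\mu,r)\bigr]\,\tg\cdot\nabla\varphi\,\tg\,ds\\
+O_*(r^{1/3}\log(2/\mu)),
\end{multline*}
with $\Lambda$ and $\partial_a\Lambda$ bounded. The term containing $\alpha(a)$ equals $\log^+(r/\mu)S_f(\pi_Z)(\psi)$. Since $|a-\sqrt2|\le C|\alpha(a)|$, the term containing $\Lambda$ equals $\Lambda(\sqrt2,\mu,r)K^E(Z)(\psi)+O(\|f\|_\infty)$.\qed

\end{document}
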